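\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\eu}{\mathbf e}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Irrational Baum--Bott residues in the expected codimension on projective manifolds}
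\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baum and Bott conjectured that the residues of weight greater than $q+1$ of a holomorphic foliation of codimension $q$ are rational. Corr\^ea and Seade disproved this for $q\geq2$. They asked whether it can still fail on a projective manifold when the singularities have the expected codimension $q+1$.

Here it is shown that it does fail, for every codimension $q\geq2$ and every leaf dimension $k\geq2$, and that every quadratic field arises in this way.

The examples come from a birational modification which replaces a singular abelian surface, divided by an automorphism of order three, by curves. The Chern--Simons transgression shows that the irrational part of the residue survives.
\begin{keywords} holomorphic foliations, Baum--Bott residues, Chern--Simons transgression, torus actions.
\end{keywords}
\noindent{\textbf{AMS-classification:}} Primary: 32S65, 37F75, secondary: 14L30, 57R20, 57R32.
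\end{abstract}

\section{Introduction:}
Let $\cF$ be a singular holomorphic foliation of codimension $q$ on a complex manifold of dimension $n=q+k$. In \cite{BaumBott}, a residue
\[\Res_P(\cF,Z)\in H_{2(n-d)}(Z,\C)\]
was attached to each compact connected component $Z$ of its singular set $\Sing\cF$ and each homogeneous polynomial $P$ of weight $d>q$ in the Chern classes. It localises the class $P$ of the normal sheaf. In weight $q+1$ the residues vary continuously with the foliation. Baum and Bott conjectured (\cite{BaumBott} (0.50)) that for $d>q+1$ and $P$ with rational coefficients, they come from $H_{2(n-d)}(Z,\Q)$. Special cases were proved in \cite{BrasseletSuwa}.

Corr\^ea and Seade \cite{CorreaSeade} proved the conjecture for $q=1$ and disproved it for $q\geq2$. Their basic counterexample is a foliation of codimension $2$ on a projective fourfold, singular along three abelian surfaces. This singular set is too large: the degeneracy locus of a generic morphism from a bundle of rank $k$ to the tangent bundle has codimension $q+1$, which is called the \emph{expected codimension}. In that codimension, they prove rationality when the singularities are non-degenerate outside a small subset (\cite{CorreaSeade} theorem C), and they give a counterexample on a non-compact fourfold (\cite{CorreaSeade} theorem 9.2). Whether irrationality occurs in the expected codimension on a smooth projective variety is left open there as problem 9.5. The following answer is proved in \S\ref{s:preuve}:

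\begin{theorem*}
Let $q\geq2$, $k\geq2$, and let $K$ be a quadratic field. There exist a smooth projective variety $Y$ of dimension $q+k$ with an ample class $\eta$, a foliation $\cF$ of codimension $q$ on $Y$, and a union $Z$ of connected components of $\Sing\cF$, such that $Z$ has pure codimension $q+1$ and
\[\big\langle\eta^{k-2},\Res_{c_1^{q+2}}(\cF,Z)\big\rangle\in K\setminus\Q .\]
In particular the residue along some connected component of $Z$ is not rational. If $k\geq q$, the whole of $\Sing\cF$ has codimension at least $q+1$.
\end{theorem*}

The bounds on $q$ and $k$ cannot be lowered, since the conjecture is true for $q=1$ and empty for $k=1$. The smallest case reads:

\begin{corollary}
There is a foliation by surfaces on a smooth projective fourfold whose singular set has dimension one, and whose residue for $c_1^4$ along one connected component is irrational.
\end{corollary}

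The starting point is the construction of \cite{CorreaSeade} theorem B, a foliation on a $\PP^2$-bundle over an abelian surface. It is applied here to a surface with an automorphism of order three, whose quotient is birational to $\PP^2$. A plane with negative normal bundle in a fourfold can be flipped to a curve. So the singular surfaces can be removed by a blow-up and two rounds of flips. The new points are that this can be done without creating other singular surfaces and without losing projectivity. Modulo $\Q$, a residue only depends on the boundary of a neighbourhood, which is left untouched.

Several known tools are used. The configuration of elliptic curves in \S\ref{s:hesse} is that of Hirzebruch \cite{Hirzebruch}, and the resulting foliations of $\PP^2$ are those of Lins Neto \cite{LinsNeto}. The flips are all performed at once through a multigraded section ring, in the manner of Altmann and Hausen \cite{AltmannHausen}. The passage from orbifolds to manifolds adapts an argument of Kresch and Vistoli \cite{KreschVistoli}.

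The paper is organized as follows: in section \ref{s:construction}, a foliated projective orbifold with one-dimensional singular set is constructed and its residue is computed modulo $\Q$; in section \ref{s:applications}, it is replaced by a manifold and the theorem is deduced.

\section{A foliated orbifold with one-dimensional singular set}\label{s:construction}
\subsection{Residues of the powers of the first Chern class:}\label{s:residus}
Orbifolds are complex and effective. They are called projective if the underlying variety is. A variety with quotient singularities is always given its unique orbifold structure without stabilisers in codimension one.

A foliation is an involutive coherent subsheaf $T_\cF$ of the tangent sheaf with torsion free quotient $N_\cF$, and $\Sing\cF$ is the set where $N_\cF$ is not locally free. The following standard fact will be used often.

\medskip
\noindent$(*)$ \emph{Suppose that a morphism from a vector bundle of rank $k$ to the tangent bundle of a $(q+k)$-fold is injective on the fibres outside a set of codimension at least two. Then its cokernel is torsion free, and fails to be locally free exactly on the degeneracy locus. Each component of this locus has codimension at most $q+1$.}
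\medskip

On the regular set, the line bundle $\det N_\cF$ carries Bott's partial connection along the leaves. A connection of type $(1,0)$ which extends it is called \emph{basic}. Let $I$ be the ideal generated by the differentials of $q$ local first integrals. The curvature of a basic connection and the difference of two basic connections both lie in $I$, and $I^{q+1}=0$. Hence for $d>q$ and basic $\nabla_0$, $\nabla_1$, the forms $c_1(\nabla_i)^d$ vanish, and so does the Chern--Simons form $\widetilde{c_1^d}(\nabla_0,\nabla_1)$ in the transgression formula
\begin{equation}\label{e:transgression}
d\,\widetilde{c_1^d}(\nabla_0,\nabla_1)=c_1(\nabla_1)^d-c_1(\nabla_0)^d .
\end{equation}
The residue $\Res_{c_1^d}(\cF,Z)$ is dual to the compactly supported form $c_1(\nabla)^d$, where $\nabla$ is a connection on $\det N_\cF$ near $Z$ which is basic outside a small neighbourhood of $Z$ (see \cite{CorreaSeade} lemma 3.5 and \S5).

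Let $\Omega$ be a compact region in a foliated orbifold of dimension $n>q$, whose boundary avoids $\Sing\cF$. Put
\[\rho(\Omega)=\int_\Omega c_1(\nabla)^n ,\]
where $\nabla$ is any connection on $\det N_\cF$ which is basic near $\partial\Omega$. By \eqref{e:transgression} and Stokes' formula, this does not depend on $\nabla$.

\begin{lemma}\label{l:chirurgie}
Let $\Omega$ and $\Omega'$ be such regions in two compact foliated orbifolds. Suppose that an isomorphism of foliated orbifolds between neighbourhoods of their boundaries matches the inner sides. Then $\rho(\Omega)-\rho(\Omega')\in\Q$.
\end{lemma}
\begin{proof}
Replace $\Omega'$ by $\Omega$ in the second orbifold, and use the same connection outside these regions, basic near the boundary. Then $\rho(\Omega)-\rho(\Omega')$ is the difference of the numbers $c_1^n$ of line bundles on two compact orbifolds. Such numbers are rational.
\end{proof}

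\subsection{A foliation over an abelian surface:}\label{s:abelien}
Fix an integer $\delta\neq-1$ which is not a square, with $K=\Q(\theta)$ and $\theta=\sqrt\delta$. Put $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$ and $S=E\times E$. The group $G=\{1,\omega,\omega^2\}$ acts on $S$ by scalars, with nine fixed points. Put $\Sigma=S/G$.

For a symmetric integral matrix $M$, the form $c_M=\frac i{\sqrt3}\sum M_{ab}\,dz_a\wedge d\overline z_b$ is a $G$-invariant Chern form on $S$, and $\int_Sc_M^2=2\det M$. Take
\[M_1=\begin{pmatrix}1&0\\0&\delta\end{pmatrix},\qquad M_2=\begin{pmatrix}0&\delta\\\delta&0\end{pmatrix},\qquad H=\theta\frac\partial{\partial z_1}+\frac\partial{\partial z_2}.\]
Taking norms gives line bundles $L_1$, $L_2$ on $\Sigma$ whose pullbacks to $S$ have hermitian metrics with Chern forms $3c_{M_1}$, $3c_{M_2}$. Put $L_0=\cO$. Pullbacks of the $L_j$ will keep the same name. On $S$ one has
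\begin{equation}\label{e:intersections}
L_1^2=18\delta,\qquad L_1\cdot L_2=0,\qquad L_2^2=-18\delta^2,\qquad\iota_Hc_{M_2}=\theta\,\iota_Hc_{M_1}.
\end{equation}

Let $W=\Proj_S\Sym(L_0\oplus L_1\oplus L_2)$, with its three coordinate sections $S_0$, $S_1$, $S_2$. A two-dimensional torus acts on the fibres. Let $E_j$ be the vector field which scales the $j$-th coordinate, and put $V=E_1+\theta E_2$. Along each $S_i$, the two normal eigenvalues of $V$ are nonzero and have an irrational ratio.

Let $\widetilde H$ be the horizontal lift of $H$ for the Chern connections. The last equality in \eqref{e:intersections} says that $\overline\partial\widetilde H=\alpha\otimes V$ for a constant $(0,1)$-form $\alpha$ on $S$. Write locally $\alpha=\overline\partial f$. Then $\xi=\widetilde H-fV$ is holomorphic and invariant under the torus. The sheaf $\cO V\oplus\cO\xi$ does not depend on $f$. It defines a $G$-invariant foliation $\cF$ on $W$ with $\Sing\cF=S_0\cup S_1\cup S_2$. (This is the construction of \cite{CorreaSeade}.) The same letter will denote the foliation induced on any birational model of $W/G$.

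Near a fixed point of $G$, choose linear coordinates $(w_1,w_2)$ on $S$ with $H=\partial_{w_2}$, and invariant frames of the $L_j$. After averaging, one has $\xi=\partial_{w_2}+\sum h_j(w)E_j$ with $h_j\,dw_2$ invariant under $G$. Rescale the fibre coordinates by the invariant functions $\exp(-\int_0^{w_2}h_j\,dw_2)$. This gives the normal form
\begin{equation}\label{e:formenormale}
T_\cF=\cO V\oplus\cO\,\partial_{w_2}.
\end{equation}

\subsection{The quotient surface:}\label{s:hesse}
Let $\pi\colon\tS\to\Sigma$ be the minimal resolution. It is the quotient of the blow-up of $S$ at the fixed points. It has nine exceptional curves $\ell$, with $\ell^2=-3$. Call $\Lambda$ their sum.

Any two of the four maps $z_1$, $z_2$, $z_1-z_2$, $z_1+\omega z_2$ from $S$ to $E$ define an isomorphism $S\to E\times E$. Their fibres over the three fixed points of $E$ are twelve elliptic curves, which meet only at fixed points, and transversally. Each curve contains three fixed points, and each fixed point lies on four curves. Their strict transforms in $\tS$ are thus twelve disjoint rational curves $\Gamma_p$ with $\Gamma_p^2=-1$.

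The surface $\tS$ has no holomorphic $1$-form, and $3K_{\tS}=-\Lambda$. So it is rational, with $K_{\tS}^2=-3$. Contracting the $\Gamma_p$ gives a rational surface with $K^2=9$, that is a morphism
\[\sigma\colon\tS\longrightarrow\PP^2,\qquad\sigma(\Gamma_p)=p .\]
The curves $\sigma(\ell)$ have self-intersection $1$, so they are lines. If $h$ is the pullback of the class of a line, then $\Lambda=9h-3\sum\Gamma_p$. Put
\begin{equation}\label{e:A}
A=4h-\sum\Gamma_p=h+\tfrac13\Lambda .
\end{equation}
One has $A\cdot\ell=0$ and $3A\sim_\Q\sum\Gamma_p+\frac43\Lambda$. The sum of the twelve elliptic curves is ample on $S$, so $A$ is the pullback of an ample $\Q$-divisor on $\Sigma$.

Near $\ell$, the surface $\tS$ has homogeneous coordinates $(x,y,\tau)$ of weights $(1,1,-3)$, with $(x,y)\neq0$ and
\[w_1=x\tau^{1/3},\qquad w_2=y\tau^{1/3}.\]
The foliation $\cH$ induced by $H$ is generated there by $\partial_y=\tau^{1/3}H$. Two consequences will be needed.

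First, $T_\cH^{\otimes3}=\cO(-\Lambda)$ on $\tS$, so that $T_\cH=\cO(-3)$ on $\PP^2$.

Second, $\theta\notin\{0,\infty,1,-\omega\}$, so that $\cH$ is everywhere transverse to each $\Gamma_p$. On $\PP^2$, it is therefore generated near $p$ by a vector field whose linear part is the identity. By Poincar\'e's theorem, this field is $R_p=X\partial_X+Y\partial_Y$ in suitable local coordinates.

\subsection{Three local models:}\label{s:modeles}
From now on $b$ is a large and sufficiently divisible integer. The models below will replace a neighbourhood of $S_0/G$. Those for $S_1$ and $S_2$ are obtained by permuting the indices. In all three cases $V=\lambda_1E_1+\lambda_2E_2$ near the section, with $\lambda_1\lambda_2\neq0$ and $\lambda_1/\lambda_2\notin\Q$, and nothing else about $V$ will be used.

For $v=(r,v_1,v_2)\in\N^3$, consider the divisor $D(v)=rD_0+v_1D_1+v_2D_2$ on $\tS$, where
\[D_0=2bA+L_0-b\Lambda,\qquad D_j=L_j-L_0+4b\Lambda\quad(j=1,2).\]
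Their degrees on $\ell$, $\Gamma_p$ and $h$ are as follows, each $O(1)$ being independent of $b$:
\[\begin{array}{c|ccc}
&\ell&\Gamma_p&h\\\hline
D_0&3b&-b+O(1)&-b+O(1)\\
D_j&-12b&\nu_{p,j}=12b+O(1)&e_j=36b+O(1)
\end{array}\]
Grading by $r$, define
\begin{gather*}
X_{\rm I}=\Proj_\Sigma\bigoplus_v\pi_*\cO(D(v)),\qquad X_{\rm II}=\Proj_{\PP^2}\bigoplus_v\sigma_*\cO(D(v)),\\
X_{\rm III}=\Proj\bigoplus_vH^0\big(\PP^2,\cO(D(v)\cdot h)\big).
\end{gather*}

Near $\ell$, sections of $\cO(D(v))$ are functions of $(x,y,\tau)$, homogeneous of degree $D(v)\cdot\ell$. Adjoin variables $z,s_1,s_2$ of weights $-D_0\cdot\ell$, $-D_1\cdot\ell$, $-D_2\cdot\ell$. The algebra defining $X_{\rm I}$ is then locally an algebra of $\C^*$-invariants. The same holds for $X_{\rm II}$ near $p$, with homogeneous coordinates $(x,y,t)$ such that $X=xt$ and $Y=yt$. It holds globally for $X_{\rm III}$.

In each case the weights of $s_1$ and $s_2$ have the sign opposite to that of $z$. So all points with $s=(s_1,s_2)\neq0$ are stable. Let $X_{\rm I}^\circ$, $X_{\rm II}^\circ$, $X_{\rm III}^\circ$ be the open subsets where $s\neq0$. They have the following charts, each a quotient by $\C^*$ of an invariant open subset of $\{s\neq0\}\subset\C^5$:
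\[\begin{array}{l|l|l}
&\text{coordinates}&\text{weights}\\\hline
X_{\rm I}^\circ\text{ near }\pi(\ell)&(x,y,\tau,s_1,s_2)&(1,1,-3,12b,12b)\\
X_{\rm II}^\circ\text{ near }p&(x,y,t,s_1,s_2)&(1,1,-1,-\nu_{p,1},-\nu_{p,2})\\
X_{\rm III}^\circ&(x_0,x_1,x_2,s_1,s_2)&(1,1,1,-e_1,-e_2)
\end{array}\]
Stabilisers are finite, and trivial in codimension one. Let $\mathcal M$ be the complement of the zero section in $\Spec_{\tS}\Sym(\cO(D_1)\oplus\cO(D_2))$. It is open in $X_{\rm I}^\circ$. Away from the twelve points $p$, both $X_{\rm II}^\circ$ and $X_{\rm III}^\circ\cap\{x\neq0\}$ coincide with an open subset of $\mathcal M$.

\begin{lemma}\label{l:modeles}
On each of $X_{\rm I}^\circ$, $X_{\rm II}^\circ$, $X_{\rm III}^\circ$:
\begin{enumerate}
\item[(i)] $T_\cF$ is locally free, and $V$ is everywhere part of a local basis;
\item[(ii)] $\dim\Sing\cF\leq1$;
\item[(iii)] the vector field $V$ has finitely many zeros, and at each of them it acts by a nonzero scalar on the fibre of $\cK=T_\cF/\cO V$.
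\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eu$ be the generator of the $\C^*$-action in a chart. There $V=\lambda_1s_1\partial_{s_1}+\lambda_2s_2\partial_{s_2}$. In each chart a vector field $\xi$ will be found such that $\eu,V,\xi$ generically span the preimage of $\cF$, and
\[[V,\xi]=0,\qquad[\eu,\xi]=w\xi,\qquad w\neq0 .\]
These three fields will be independent outside codimension two. By $(*)$, $V$ and $\xi$ then give a basis of $T_\cF$, and $\Sing\cF$ is the set where $\eu,V,\xi$ are dependent.

\emph{First model.} Away from the singular points of $\Sigma$, this is the regular foliation of \S\ref{s:abelien}. In the chart, the fibre coordinates of \eqref{e:formenormale} are $\tau^{4b}s_j$. So one can take $\xi=\partial_y$, with $w=-1$. As $s\neq0$ and $\lambda_1\neq\lambda_2$, the three fields are dependent exactly when
\[x=\tau=s_1s_2=0 .\]
This set has dimension one in the quotient. The formula also shows that on $\mathcal M$, the sheaf $T_\cF$ is locally spanned by $V$ and by a torus invariant lift of a generator of $T_\cH$.

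\emph{Second model.} Near $p$, consider the vector bundle $\Spec_{\PP^2}\Sym(\cO(e_1)\oplus\cO(e_2))$, whose fibre coordinates are $t^{-\nu_{p,j}}s_j$. Off $p$, the field $R_p$ has an invariant lift tangent to $\cF$, unique modulo $V$. By Hartogs' theorem, it extends modulo $V$ as $R_p+\sum h_j(X,Y)E_j$ with $h_j$ holomorphic at $p$. The equation $R_pg_j=h_j-h_j(p)$ has a holomorphic solution. So after a change of frames the $h_j$ are constants.

In the chart, $t\partial_t$ projects to $R_p-\sum\nu_{p,j}E_j$. The lift is therefore
\[t\partial_t+\sum(h_j+\nu_{p,j})E_j .\]
Near a general point of $\Gamma_p$, the generator of $T_\cH$ is $t^{-1}R_p$. By the end of the first case, the lift is divisible by $t$ modulo $V$. Hence $\sum(h_j+\nu_{p,j})E_j\in\C V$, and one can take $\xi=\partial_t$, with $w=1$. As $\lambda_1/\lambda_2\neq\nu_{p,1}/\nu_{p,2}$, the three fields are dependent exactly when
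\[x=y=s_1s_2=0 .\]
This again has dimension one in the quotient.

\emph{Third model.} The invariant vector fields on the above bundle over $\PP^2$, taken modulo $V$, form the vector bundle
\[\big(\cO(1)^{\oplus3}\oplus\cO^{\oplus2}\big)\big/\big(\cO\eu\oplus\cO V\big).\]
By Hartogs' theorem, $\cF$ is given by a morphism from $T_\cH=\cO(-3)$ to this bundle. Since $H^1(\PP^2,\cO(3))=0$, it is represented by
\[\xi=\sum P_a(x)\,\partial_{x_a}+\sum Q_j(x)\,s_j\partial_{s_j},\]
with $P_a$ and $Q_j$ homogeneous of degrees $4$ and $3$. Thus $w=3$. The three fields are independent over the regular points of $\cH$, hence outside codimension two. The subset $\{x=0\}$ of $X_{\rm III}^\circ$ is a curve. Its complement is covered by open subsets of $\mathcal M$ and of $X_{\rm II}^\circ$ (where $t\neq0$), on which (ii) is already known.

\emph{Zeros of $V$.} There are none outside the charts. In a chart, $V$ is a multiple of $\eu$ only if the first three coordinates vanish and $s_1s_2=0$, because $\lambda_1/\lambda_2$ is irrational. This gives two points in the quotient. At the one where $s_j\neq0$, let $n_j$ be the weight of $s_j$. Then $V-(\lambda_j/n_j)\eu$ vanishes, and its bracket with $\xi$ is $-(w\lambda_j/n_j)\xi\neq0$.
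\end{proof}

\subsection{Gluing the models into a projective orbifold:}\label{s:recollement}
For $u\in\N^3$, put $|u|=u_0+u_1+u_2$ and
\[\varphi(u)=b\sum_{i=0}^2\big(4u_i-3|u|\big)_+ ,\qquad R_u=H^0\Big(\tS,\ 2b|u|A+\sum u_jL_j-\varphi(u)\Lambda\Big),\]
where $a_+=\max(a,0)$. The function $\varphi$ is convex and homogeneous, so $R=\bigoplus R_u$ is an algebra. It is a subalgebra of the algebra $R_W$ obtained with $\varphi=0$. Grading by $|u|$, one has $\Proj R_W=W/G$, because the $2bA+L_j$ are ample on $\Sigma$. Put
\[X=\Proj R,\qquad U=(W\setminus\Sing\cF)/G .\]

\begin{proposition}\label{p:X}
The algebra $R$ is finitely generated. The projective variety $X$ contains $U$ as a dense open subset. It is covered by open subsets of the models $X_{\rm I}^\circ$, $X_{\rm II}^\circ$, $X_{\rm III}^\circ$ attached to $S_0$, $S_1$, $S_2$. In particular $X$ is a projective orbifold on which the conclusions of lemma \ref{l:modeles} hold.
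\end{proposition}
\begin{proof}
\begin{description}
\item[]\underline{Moving parts}:
By symmetry it is enough to consider degrees $u$ with $u_0\geq u_1,u_2$. Identify $u$ with $(|u|,u_1,u_2)$. On a conical neighbourhood of $u$, the terms $i=1,2$ of $\varphi$ vanish. Adding a positive multiple of $\Lambda$ to a pullback from $\Sigma$ does not change its sections. So on this neighbourhood $R_v=H^0(\tS,D(v))$.

Normalise $|u|=1$ and put $\kappa=1-4(u_1+u_2)\leq1$. By \eqref{e:A},
\[D(u)=b(2-3\kappa)A+3b\kappa\,h+\sum u_jL_j=d\,h-\sum m_p\Gamma_p ,\]
where
\[d=b(8-9\kappa)+O(1),\qquad m_p=b(2-3\kappa)+O(1).\]
The following $\Q$-divisor $\Psi(u)$ is obtained by removing a fixed part from $D(u)$. So its sufficiently divisible multiples have the same sections as those of $D(u)$.

If $\kappa\leq\frac12$, put $\Psi(u)=D(u)$ when $\kappa\geq0$, and $\Psi(u)=2bA+\sum u_jL_j$ when $\kappa\leq0$. For large $b$, it is the sum of a nonnegative multiple of $h$ and the pullback of an ample $\Q$-divisor on $\Sigma$. Hence $\Psi(u)-\varepsilon A$ is semiample for some $\varepsilon>0$.

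If $\frac12\leq\kappa\leq\frac34$, put $\Psi(u)=d\,h-\sum(m_p)_+\Gamma_p$. With $\mu=\min_p(m_p)_+$,
\[\Psi(u)=\mu A+\sum\big((m_p)_+-\mu\big)(h-\Gamma_p)+\varepsilon h ,\]
where $\varepsilon=b\big(8-9\kappa-4(2-3\kappa)_+\big)+O(1)\geq\frac54b+O(1)$ is positive. Each $h-\Gamma_p$ is base point free. Hence $\Psi(u)-\varepsilon h$ is semiample.

If $\kappa\geq\frac34$, all $m_p$ are negative. Put $\Psi(u)=d\,h$. It is semiample if $d\geq0$, and has no sections if $d<0$.

\item[]\underline{Finite generation}:
The degrees of $R$ are thus covered by finitely many rational polyhedral cones, on each of which $\Psi$ is linear and semiample. The ring of sections of all nonnegative combinations of finitely many semiample line bundles is finitely generated (Zariski's lemma, \cite{HuKeel} lemma 2.8). So $R$ is finitely generated.

\item[]\underline{The charts}:
$X$ is covered by the affine open sets $X_f=\Spec R[f^{-1}]_0$, with $f\in R_u$ and $u\neq0$. The ring $R[f^{-1}]$ only depends on the $R_v$ with $v$ in a conical neighbourhood of $u$, since any homogeneous element can be multiplied by a large power of $f$. Note that $(u_1,u_2)\neq0$ if $f\neq0$, because $d<0$ for $\kappa=1$. So $f$ vanishes on the subset $\{s=0\}$ of the models.

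If $\kappa\geq\frac34$, then $R_v=H^0(\PP^2,\cO(D(v)\cdot h))$ for $v$ near $u$. Thus $X_f$ is the open subset $\{f\neq0\}$ of $X_{\rm III}^\circ$.

Otherwise, let $\beta\colon\tS\to B$ be $\pi$ if $\kappa\leq\frac12$, and $\sigma$ if not. Let $X'$ be the corresponding model $X_{\rm I}$ or $X_{\rm II}$, and let $J$ be a very ample line bundle on $B$. By the first step, $\Psi(Nu)-\beta^*J$ is base point free for some $N$. Consider the products
\[f'=f''g\in R_{Nu},\qquad f''\in H^0(\tS,\Psi(Nu)-\beta^*J),\quad g\in H^0(B,J).\]
They have no common zero as sections of $\Psi(Nu)$. So they generate an ideal of $\bigoplus_jR_{jNu}$ containing a power of $f$, and the $X_{f'}$ cover $X_f$.

The subset $\{f'\neq0\}$ of $X'$ lies over the affine set $\{g\neq0\}\subset B$, so it is affine. Any section of $\beta_*\cO(D(v))$ over $\{g\neq0\}$ becomes global after multiplication by a power of $f'$. The coordinate ring of this subset is therefore $R[f'^{-1}]_0$. Thus $X_{f'}$ is open in $X_{\rm I}^\circ$ or $X_{\rm II}^\circ$. All these identifications are the identity on the function field, so they respect $\cF$.

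\item[]\underline{The open subset $U$}:
Near the three degrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, the function $\varphi$ vanishes. So $X_f=(W/G)_f$ when the degree of $f$ is a multiple of one of them. These open sets cover the points of $W/G$ with at least two nonzero fibre coordinates, that is $U$. The resulting map $U\to X$ is birational and a local isomorphism, so it is an open immersion.\qedhere
\end{description}
\end{proof}

\subsection{Raising the codimension of the foliation:}\label{s:codim}
Put $m=q-2$. (For $q=2$ this subsection does nothing.) On $W$, the line bundle $\cK=T_\cF/\cO V$ is trivialised by the class of $\xi$, also denoted by $H$. Let $\nabla^0$ be the partial connection along $T_\cF$ for which $H$ is flat. It descends to $U$, and $\nabla^0_V$ is the Lie derivative.

This connection is holomorphic on $X$. Indeed, in the first model $\cK$ is generated by $\tau^{1/3}H$, and $T_\cF$ is tangent to $\{\tau=0\}$. The other two models coincide with open subsets of the first one outside codimension two, so Hartogs' theorem applies.

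For $\zeta\in T_\cF$, let $\overline\zeta$ be its class in $\cK$. On $\mathcal E=\bigoplus_{i=0}^m\cK^{\otimes i}$, define
\[\nabla_\zeta=\nabla^0_\zeta+\overline\zeta\otimes{},\]
where the last term maps $\cK^{\otimes i}$ to $\cK^{\otimes(i+1)}$, and $\cK^{\otimes m}$ to zero. Over $W$, in the frame $(H^{\otimes i})$, one has $\nabla_V=V$ and $\nabla_\xi=\xi+\mathsf n$ with $\mathsf n$ a constant nilpotent matrix. So $\nabla$ is flat.

It lifts $T_\cF$ to the bundles of lines $\widehat X=\PP(\mathcal E)\to X$ and $\widehat W=W\times\PP^m\to W$, which have dimension $q+2$. Call $\widehat\cF$ the lifted foliations, which have codimension $q$, and $\widehat V$ the lift of $V$. The projective orbifolds $\widehat X$ and $\widehat W/G$ have a common dense open subset $\widehat U$, the preimage of $U$, on which $\widehat\cF$ is regular.

\begin{lemma}\label{l:releve}
On $\widehat X$, the sheaf $T_{\widehat\cF}$ is locally free of rank two, $\dim\Sing\widehat\cF\leq1$, and $\widehat V$ has finitely many zeros.
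\end{lemma}
\begin{proof}
Let $\mathcal I$ be the set of pairs $(x,[\zeta])$, where $\zeta\neq0$ lies in the fibre of $T_\cF$ at $x\in X$ and maps to $0$ in $T_xX$. For such a pair, $\nabla_\zeta$ is an endomorphism of $\mathcal E_x$. The degeneracy locus of the lift is the union of the eigenlines of these endomorphisms.

By lemma \ref{l:modeles}, $\dim\mathcal I\leq1$, because the kernel of $T_\cF\to TX$ can have dimension two only at the zeros of $V$. If $\overline\zeta\neq0$, the matrix of $\nabla_\zeta$ is triangular with nonzero subdiagonal entries, so it has finitely many eigenlines. If $\overline\zeta=0$, then $x$ is a zero of $V$ and $\nabla_V={\rm diag}(0,c,\dots,mc)$ with $c\neq0$, by lemma \ref{l:modeles} (iii). There are again finitely many eigenlines, and they are the zeros of $\widehat V$. One concludes with $(*)$.
\end{proof}

\subsection{The residue modulo $\Q$:}\label{s:calcul}
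Choose disjoint closed $G$-invariant tubular neighbourhoods $\mathcal T_i$ of the $S_i\times\PP^m$ in $\widehat W$. The complement of their interiors, divided by $G$, is a compact subset $C$ of $\widehat U$, and $\widehat U\setminus C$ has three connected components. As $\widehat X$ is normal, removing the nowhere dense analytic set $\widehat X\setminus\widehat U$ disconnects no connected open subset. So $\widehat X\setminus C$ also has three components. Let $\Omega$ be the closure of the one corresponding to $S_0$. Near their boundaries, $\Omega$ and $\mathcal T_0/G$ are the same foliated orbifold.

\begin{proposition}\label{p:residu}
One has
\[\rho(\Omega)\equiv12\,(1-\delta^2)\binom{q+2}{4}(q-1)^{q-2}\,\theta\pmod\Q .\]
In particular $\rho(\Omega)\in K\setminus\Q$.
\end{proposition}
\begin{proof}
By lemma \ref{l:chirurgie}, $\rho(\Omega)\equiv\frac13\rho(\mathcal T_0)$. On $\widehat W$, the bundle $\det T_{\widehat\cF}$ is trivialised by the $V$-invariant section $V\wedge(\xi+\mathsf n)$. So $\det N_{\widehat\cF}=\det T\widehat W$, and a basic connection is a connection of type $(1,0)$ whose derivative along $V$ is the Lie derivative.

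Bott's residue formula \cite{Bott} therefore applies. In its local form, it reads as follows. Suppose that $V$ vanishes along a compact submanifold $B$ of an $n$-fold, and that the normal bundle is a sum of line bundles with Chern classes $y_j$ on which $V$ has eigenvalues $\mu_j\neq0$. For a connection on the determinant of the tangent bundle which is as above near the boundary of a tubular neighbourhood, the integral of $c_1^n$ over this neighbourhood is
\[\int_B\frac{\big(c_1(TB)+\sum(\mu_j+y_j)\big)^n}{\prod(\mu_j+y_j)} .\]

Here $B=S_0\times\PP^m$, $n=m+4$, $(\mu_1,\mu_2)=(1,\theta)$ and $y_j=-c_1(L_j)$. Integration over $\PP^m$ gives
\[\rho(\mathcal T_0)=\binom{m+4}4(m+1)^m\int_SF(1+y_1,\theta+y_2),\qquad F(a_1,a_2)=\frac{(a_1+a_2)^4}{a_1a_2}.\]
At $(1,\theta)$ one has $\partial_1^2F=6\theta^{-1}+8+2\theta^3$ and $\partial_2^2F=2\theta^{-3}+8+6\theta$. By \eqref{e:intersections}, the last integral is
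\[9\delta\,(6\theta^{-1}+8+2\theta^3)-9\delta^2\,(2\theta^{-3}+8+6\theta)=72\,\delta(1-\delta)+36\,(1-\delta^2)\,\theta .\]
The formula follows, and $\delta^2\neq1$.
\end{proof}

\section{Applications:}\label{s:applications}
\subsection{From the orbifold to a manifold:}
\begin{lemma}\label{l:Bertini}
For each $k\geq2$, there are a smooth projective variety $Y$ of dimension $q+k$ and a surjective orbifold morphism $\phi\colon Y\to\widehat X$ with the following property. The set $\Delta\subset Y$ where
\begin{equation}\label{e:transverse}
TY\oplus\phi^*T_{\widehat\cF}\longrightarrow\phi^*T\widehat X
\end{equation}
is not onto has dimension at most $q-1$ and is disjoint from $\phi^{-1}(\Sing\widehat\cF)$. Moreover $\phi^{-1}(\Sing\widehat\cF)$ has codimension at least $q+1$.
\end{lemma}
\begin{proof}
The flow of $\widehat V$ preserves $\Sing\widehat\cF$. By lemma \ref{l:releve}, this set is thus the disjoint union of two strata. One is the finite set of zeros of $\widehat V$, and the other is a smooth curve whose tangent line is spanned by $\widehat V$. Any map transverse to these strata makes \eqref{e:transverse} onto along their preimages.

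As in \cite{KreschVistoli}, let $\mathcal P\to\widehat X$ be the fibre product of $N>q+k$ copies of $\PP(T\widehat X\oplus\cO)$. It is a projective orbifold. Stabilisers act faithfully on each factor, so the points of $\mathcal P$ with nontrivial stabiliser have codimension at least $N$.

Embed the underlying variety in a projective space, and let $Y$ be a general linear section of dimension $q+k$. It avoids these points. By Bertini's theorem it is smooth, connected, and transverse to the preimages of the two strata. It maps onto $\widehat X$ because $k\geq2$.

Finally, let $x$ be a point of $\mathcal P$ with trivial stabiliser over the regular set of $\widehat\cF$. For a general linear section through $x$, the space $T_xY$ is a general subspace of dimension $q+k$ of $T_x\mathcal P$. The subspaces which do not map onto the normal space of $\widehat\cF$, of dimension $q$, have codimension $k+1$. A dimension count on the incidence variety gives $\dim\Delta\leq(q+k)-(k+1)=q-1$.
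\end{proof}

\subsection{Proof of the theorem:}\label{s:preuve}
Let $\cF_Y$ be the pullback of $\widehat\cF$ by $\phi$, and put $Z=\phi^{-1}(\Omega\cap\Sing\widehat\cF)$.
\begin{proof}
\begin{description}
\item[]\underline{The singular set}:
On $Y\setminus\Delta$, the kernel of \eqref{e:transverse} is a vector bundle of rank $k$. Its projection to $TY$ has cokernel $\phi^*N_{\widehat\cF}$, and degenerates exactly on $\phi^{-1}(\Sing\widehat\cF)$. By $(*)$, this kernel is $T_{\cF_Y}$, and $\phi^{-1}(\Sing\widehat\cF)$ is the singular set of $\cF_Y$ in $Y\setminus\Delta$. Again by $(*)$, and by lemma \ref{l:Bertini}, this set has pure codimension $q+1$.

The rest of $\Sing\cF_Y$ lies in the closed set $\Delta$, which is disjoint from it. So $Z$ is a union of connected components of $\Sing\cF_Y$, of pure codimension $q+1$. If $k\geq q$, then $\Delta$ has codimension at least $k+1\geq q+1$, which gives the last assertion of the theorem.

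\item[]\underline{The residue}:
Choose a neighbourhood of $\Sing\widehat\cF$ whose closure avoids $\phi(\Delta)$ and $\partial\Omega$. Choose a connection $\nabla$ on $\det N_{\widehat\cF}$ which is basic outside this neighbourhood. Let $\varpi$ be the form on $\widehat X$ equal to $c_1(\nabla)^{q+2}$ on $\Omega$ and to zero elsewhere. It is smooth, of top degree, and has integral $\rho(\Omega)$.

On $Y\setminus\Delta$, the bundle $\det N_{\cF_Y}$ is $\phi^*\det N_{\widehat\cF}$, and the pullback of a basic connection is basic. So when the neighbourhood is small, $\phi^*\varpi$ is dual to $\Res_{c_1^{q+2}}(\cF_Y,Z)$. Let $\eta$ be an ample class on $Y$, and let $Y_x$ be a general fibre of $\phi$, which has dimension $k-2$. Then
\[\big\langle\eta^{k-2},\Res_{c_1^{q+2}}(\cF_Y,Z)\big\rangle=\int_Y\eta^{k-2}\wedge\phi^*\varpi=\big\langle\eta^{k-2},[Y_x]\big\rangle\,\rho(\Omega).\]
The first factor on the right is a positive integer. By proposition \ref{p:residu}, the product lies in $K\setminus\Q$.\qedhere
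\end{description}
\end{proof}

The corollary is the case $q=k=2$.

\subsection{Some comments about the results of Corr\^ea and Seade:}
By \cite{CorreaSeade} theorem C, an irrational residue in the expected codimension requires degenerate singularities. For $q=2$, they are visible along the curve $\{x=0\}$ of the third model, where the transverse vector field is homogeneous of degree four. This curve is what remains of the singular abelian surface.

By \cite{CorreaSeade} theorem E, the numbers computed in the theorem are algebraic for any foliation on a projective manifold. The present construction only produces quadratic ones. It is not decided here whether algebraic numbers of higher degree occur in the expected codimension. Also, when $k<q$, the components of $\Sing\cF_Y$ contained in $\Delta$ are only known to have codimension at least $k+1$. They are disjoint from $Z$ and do not enter its residue.

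\end{document}
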